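# The least violation of scale invariance with which $N$ correlated binary random variables can have a $q$-Gaussian, or any other law, as limiting distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A triangle of probabilities for $N$ exchangeable binary variables is strictly scale-invariant when it obeys the Leibnitz rule. Rodríguez, Schwämmle and Tsallis found such triangles with compactly supported $q$-Gaussian limits, and observed numerically that discretized $q$-Gaussians with $q>1$ obey the rule asymptotically. We determine how accurately the rule can hold in any triangle whose centered and rescaled sum has a prescribed limit. (i) Summable violations allow only Gaussian and compactly supported limits, while every non-summable tolerance allows every law. (ii) If the sum has width $N^{\alpha+o(1)}$ with $1/2\le\alpha<1$, we find the least possible coefficient of $1/N$ in the violation, for every nondegenerate law and every $L^s$ norm. It is a norm of the Ornstein–Uhlenbeck Fokker–Planck operator applied to the law. (iii) For $q$-Gaussians with $1<q<3$ and $\alpha=1/2$, the least coefficient in the maximum norm is $\frac12\max\{(3-q)/(q-1),(q-1)/q\}$. The discretization of Rodríguez, Schwämmle and Tsallis attains it for a suitable width.

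## I. INTRODUCTION

The central limit theorem makes the Gaussian the limit of sums of independent binary variables. Strong correlations allow other limits, among them the $q$-Gaussians of nonextensive statistical mechanics [1]. Scale invariance has been proposed as a property that helps to select such correlations [2,3]. It means that discarding one of $N+1$ variables leaves the law of the $N$-variable system.

Rodríguez, Schwämmle and Tsallis [3] constructed strictly scale-invariant triangles whose limits are $q$-Gaussians with $q=(\nu-2)/(\nu-1)$, $\nu=1,2,\dots$. For $q>1$ they discretized the $q$-Gaussian and computed the ratio $Q_{N,n}$ of the two sides of the Leibnitz rule. They found numerically that $Q_{N,n}-1$ decays as $1/N$ when the width of the sum is of order $\sqrt N$. Scale invariance alone does not force a $q$-Gaussian [4].

Hanel, Thurner and Tsallis [5] used de Finetti's theorem to obtain strictly scale-invariant models for all $q<3$. For $q>1$, however, their $q$-Gaussian describes a nonlinear function of the sum. Hahn, Jiang and Umarov [6] obtained $q>1$ for the sum itself, using either non-binary variables or arrays whose rows need not be consistent with each other. Sicuro, Tempesta, Rodríguez and Tsallis [7] gave asymptotically scale-invariant deformations of the triangles of [3] with compactly supported $q$-Gaussian limits. Related work concerns pyramids [8], deformed binomial laws [9,10] and feedback [11]. To our knowledge, no lower bound on the rate of violation has been given, and it was not known whether the observed rate $1/N$ can be improved.

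We settle this question for arbitrary limit laws. For example, every triangle whose sum tends to a $q$-Gaussian, $1<q<3$, on the scale $\sqrt N$ satisfies

$$\limsup_{N\to\infty}N\max_n|Q_{N,n}-1|\ \ge\ \frac12\max\Big\{\frac{3-q}{q-1},\ \frac{q-1}{q}\Big\},\tag{1}$$

and equality is possible. On wider scales the violation can be pushed below any non-summable sequence, but never below a summable one.

The results are stated in Sec. II. In Secs. III and IV we construct optimal triangles, and in Sec. V we show that no triangle does better. The constants for $q$-Gaussians are evaluated in Sec. VI, and Sec. VII contains the conclusions.

## II. $q$-GAUSSIANS AND THE DEFECT OF A TRIANGLE

For $1<q<3$ the $q$-Gaussian is the probability density

$$p_q(x)\propto[1+(q-1)x^2]^{-1/(q-1)}.\tag{2}$$

A *triangle* is an array $r_{N,n}\ge0$, $0\le n\le N$, such that $p_N(n)=\binom Nn r_{N,n}$ is a probability distribution for each $N$. It is the law of the sum $S_N$ of $N$ exchangeable binary variables. Discarding one variable from row $N+1$ gives the law

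$$\tilde p_N(n)=\binom Nn(r_{N+1,n}+r_{N+1,n+1})=\frac{N+1-n}{N+1}\,p_{N+1}(n)+\frac{n+1}{N+1}\,p_{N+1}(n+1).\tag{3}$$

This is the down transition of the Pascal graph [12]. The Leibnitz rule is $p_N=\tilde p_N$, and the ratio studied in [3] is $Q_{N,n}=p_N(n)/\tilde p_N(n)$, with $0/0=1$.

We say that the triangle has *limit $\mu$ on the scale $b_N>0$* if, for some $a_N$,

$$Z_N=\frac{S_N-a_N}{b_N}\ \Rightarrow\ \mu,\tag{4}$$

where $\Rightarrow$ denotes weak convergence. Limits are always assumed nondegenerate, that is, different from a point mass.

Let $1\le s\le\infty$ and $1/s+1/s'=1$. For a probability measure $\mu$ and a signed measure or distribution $\eta$, let $\|\eta\|_{s,\mu}$ be the least $c\in[0,\infty]$ such that

$$\Big|\int\chi\,d\eta\Big|\le c\,\|\chi\|_{s',\mu}\qquad\text{for all }\chi\in C_c^\infty(\mathbb R).\tag{5}$$

Here $\|\chi\|_{s',\mu}$ is the $L^{s'}(\mu)$ norm if $s>1$, and $\sup|\chi|$ if $s=1$. Thus $\|\eta\|_{1,\mu}$ is the total variation of $\eta$, and for $s>1$ the quantity $\|\eta\|_{s,\mu}$ is the $L^s(\mu)$ norm of $d\eta/d\mu$. It is nondecreasing in $s$. Jensen's inequality gives two further properties.

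**(P1)** Applying the same Markov kernel to $\eta$ and $\mu$ does not increase $\|\eta\|_{s,\mu}$.

**(P2)** If $\eta$ and $\mu$ are mixtures of $\eta_t$ and $\mu_t$ with the same weights, then $\|\eta\|_{s,\mu}\le\sup_t\|\eta_t\|_{s,\mu_t}$.

The *defect* of row $N$ is

$$d_N=d_N^{(s)}=\|p_N-\tilde p_N\|_{s,\tilde p_N}.\tag{6}$$

In particular, $d_N^{(1)}=\sum_n|p_N(n)-\tilde p_N(n)|$ and $d_N^{(\infty)}=\max_n|Q_{N,n}-1|$.

**Theorem 1.** *Let $\varepsilon_N\ge0$. If $\sum\varepsilon_N<\infty$, any limit of a triangle with $d_N^{(1)}\le\varepsilon_N$ is Gaussian or has compact support. If $\sum\varepsilon_N=\infty$, every law is the limit of a triangle with $d_N^{(\infty)}\le\varepsilon_N$ for all $N\ge1$.*

To quantify the second case, consider for $\sigma\ge0$ and $m\in\mathbb R$ the Ornstein–Uhlenbeck generator and its adjoint,

$$A_{\sigma,m}\chi=\sigma^2\chi''-(x-m)\chi',\qquad A^*_{\sigma,m}\mu=\sigma^2\mu''+\big((x-m)\mu\big)'.\tag{7}$$

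The use of this operator to measure departure from the Gaussian comes from Stein's method [13,14]. We define

$$\kappa_s(\mu)=\min_{\sigma\ge0,\,m}\|A^*_{\sigma,m}\mu\|_{s,\mu},\qquad \kappa^0_s(\mu)=\min_m\|A^*_{0,m}\mu\|_{s,\mu}.\tag{8}$$

We shall need to know when a probability measure can satisfy

$$c_2\mu''+c_1\mu'+c_0(x\mu)'=0,\qquad(c_0,c_1,c_2)\ne0.\tag{9}$$

Its characteristic function then obeys $c_0\hat\mu'(t)=-(c_2t+ic_1)\hat\mu(t)$ for $t\neq0$. Since $\hat\mu$ is continuous and $\hat\mu(0)=1$, we must have $c_0\ne0$, and $\mu$ is a point mass if $c_2=0$ and a Gaussian otherwise.

Consequently, for nondegenerate $\mu$, the distributions $\mu''$ and $\mu'$ are linearly independent, and so are $\mu'$ and $(x\mu)'$. All three are independent unless $\mu$ is Gaussian. The norm in (8) is convex and lower semicontinuous in $(\sigma^2,m)$, and by the first independence it tends to infinity with $(\sigma^2,m)$. The minima therefore exist, and $\kappa_s(\mu)=0$ exactly when $\mu$ is Gaussian.

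**Theorem 2.** *Let a triangle with $d_N^{(s)}\to0$ have limit $\mu$ on a scale with $b_N\to\infty$ and $b_N/N\to0$. Then, for every fixed $N_0$,*

$$\liminf_{N\to\infty}\frac{1}{\ln(N/b_N)}\sum_{i=N_0}^{N}d_i^{(s)}\ \ge\ \kappa_s(\mu).\tag{10}$$

*If $\sum b_N^{-2}<\infty$, the same holds with $\kappa_s^0(\mu)$.*

No symmetry of the triangle and no regularity of $a_N$, $b_N$ or $\mu$ is assumed. The bound is sharp for every law. Let $C_s(\mu,\alpha)$ be the infimum of $\limsup Nd_N^{(s)}$ over all triangles with limit $\mu$ on a scale $b_N=N^{\alpha+o(1)}$.

**Theorem 3.** *For every nondegenerate $\mu$ and every $1\le s\le\infty$,*

$$C_s(\mu,\alpha)=\begin{cases}\frac12\,\kappa_s(\mu),&\alpha=\frac12,\\[2pt] (1-\alpha)\,\kappa_s^0(\mu),&\frac12<\alpha<1,\\[2pt] 0,&\alpha=1,\end{cases}\tag{11}$$

*and the infimum is attained. If $\mu$ is not Gaussian and its support is unbounded in both directions, then $C_s(\mu,\alpha)=\infty$ for $0<\alpha<1/2$.*

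We use two classical facts [15]. By de Finetti's theorem, a triangle obeying the Leibnitz rule has the form $r_{N,n}=E[\Theta^n(1-\Theta)^{N-n}]$ for a random $\Theta\in[0,1]$, and $S_N/N\Rightarrow\Theta$. By the convergence of types theorem, if $W_N\Rightarrow\mu$ and $c_NW_N+u_N\Rightarrow\mu_1$, with $c_N>0$ and both laws nondegenerate, then $\mu_1$ is an affine image of $\mu$. If moreover $\mu_1=\mu$, then $c_N\to1$ and $u_N\to0$.

## III. FIRST MODEL: MIXTURES OF BINOMIAL TRIANGLES

We first show that summable defects give nothing beyond de Finetti's mixtures. Let $p_N^{[M]}$ be the law obtained from row $M$ by discarding $M-N$ variables. By (P1), $p_N^{[M]}$ and $p_N^{[M+1]}$ differ by at most $d_M^{(1)}$ in total variation. If these defects are summable, the limits $p_N^*=\lim_Mp_N^{[M]}$ exist, obey the Leibnitz rule, and satisfy

$$\sum_n|p_N(n)-p^*_N(n)|\le\sum_{i\ge N}d_i^{(1)}\to0.$$

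The two triangles thus have the same limits. Let $\Theta$ be the de Finetti variable of $p^*$. If $\Theta$ is not constant, a limit is an affine image of its law and has compact support. If $\Theta$ is a constant in $(0,1)$, a limit is Gaussian. If $\Theta$ is the constant $0$ or $1$, there is no nondegenerate limit. This proves the first half of Theorem 1.

To go further we let the mixing law depend on $N$, as in the arrays of [6], and smooth it so that consecutive rows can be compared. Let $X$ have law $\mu$, and let $\Gamma$ be an independent standard Cauchy variable. Choose positive sequences $h_N\to0$ and $\tau_N\to0$ with $Nh_N^2\to\infty$, and put

$$X_N=h_Ne^{\tau_N\Gamma}X,\qquad\Theta_N=\frac1{1+e^{-4X_N}},\qquad r_{N,n}=E\big[\Theta_N^n(1-\Theta_N)^{N-n}\big].\tag{12}$$

Then $(\Theta_N-\frac12)/h_N\to X$ almost surely, and $E(S_N/N-\Theta_N)^2\le1/(4N)=o(h_N^2)$. So the triangle has limit $\mu$ on the scale $b_N=Nh_N$.

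Let $\Pi_N$ be the law of $X_N$. The laws $p_N$ and $\tilde p_N$ are the images of $\Pi_N$ and $\Pi_{N+1}$ under one binomial kernel, so (P1) gives

$$d_N\le\|\Pi_N-\Pi_{N+1}\|_{s,\Pi_{N+1}}.\tag{13}$$

The variable $\ln h_N+\tau_N\Gamma$ is Cauchy. The logarithm of a Cauchy density of width $\tau$ has derivative at most $1/\tau$ in modulus with respect to the location, and at most $1$ with respect to $\ln\tau$. Writing $\lambda_N=\ln(h_N/h_{N+1})$, we obtain

$$e^{-\zeta_N}\le\frac{d\Pi_N}{d\Pi_{N+1}}\le e^{\zeta_N},\qquad\zeta_N=\frac{|\lambda_N|}{\tau_N}+\Big|\ln\frac{\tau_N}{\tau_{N+1}}\Big|.\tag{14}$$

### A. Non-summable tolerances

Suppose $\sum\varepsilon_N=\infty$. Define

$$R_1=1,\qquad R_{N+1}=\min\big\{R_N+\tfrac12\ln(1+\varepsilon_N),\ (N+1)^{1/3}\big\}.$$

This sequence is nondecreasing. It tends to infinity, since either the second option is taken infinitely often or the first is taken from some point on. Take $h_N=\tau_N=1/R_N$. Then $Nh_N^2\ge N^{1/3}$ and

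$$\zeta_N\le2(R_{N+1}-R_N)\le\ln(1+\varepsilon_N).$$

By (13) and (14), $d_N^{(\infty)}\le\varepsilon_N$, which completes the proof of Theorem 1. The choice $\varepsilon_N=1/(N\ln(N+1))$ gives $b_N=N^{1+o(1)}$ and $Nd_N\to0$. This is the last line of (11).

### B. The $\sigma=0$ case

Translate $\mu$ so that the minimum defining $\kappa=\kappa_s^0(\mu)$ is at $m=0$, and suppose $\kappa<\infty$. Take $h_N=N^{\alpha-1}$ if $1/2<\alpha<1$, and $h_N=N^{-1/2}\ln N$ if $\alpha=1/2$. Take $\tau_N=1/\ln N$; the first few rows are irrelevant. Then $\lambda_N\sim(1-\alpha)/N$ and $\zeta_N\to0$.

Let $\Pi^t$ be the law of $e^{t+\tau_N\Gamma}X$. Conditioning on $\Gamma$ and using (5) and Jensen's inequality,

$$\Big|\frac d{dt}\int\chi\,d\Pi^t\Big|=\Big|\int x\chi'\,d\Pi^t\Big|\le\kappa\,\|\chi\|_{s',\Pi^t}.$$

For $\ln h_{N+1}\le t\le\ln h_N$ we have $\Pi^t\le e^{\zeta_N}\Pi_{N+1}$, as in (14). Integrating over $t$ gives

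$$\|\Pi_N-\Pi^{\ln h_{N+1}}\|_{s,\Pi_{N+1}}\le e^{\zeta_N}\kappa\lambda_N.$$

The remaining change of width contributes at most $\tau_N/\tau_{N+1}-1=o(1/N)$. Hence $\limsup Nd_N\le(1-\alpha)\kappa_s^0(\mu)$. This is the upper bound in (11) for $1/2<\alpha<1$. It is also the upper bound for $\alpha=1/2$ when the minimum defining $\kappa_s(\mu)$ occurs at $\sigma=0$.

## IV. SECOND MODEL: DISCRETIZED DENSITIES

### A. Regular densities

Call a positive $C^2$ probability density $f$ *regular* if $xf'/f$ is bounded and $f''/f\to0$ as $|x|\to\infty$. Let $b_N\to\infty$, $b_N/N\to0$ and $b_{N+1}/b_N=1+\alpha/N+o(1/N)$. Following the second model of [3], put

$$p_N(n)=\frac{f(x_{N,n})}{M_N},\qquad x_{N,n}=\frac{n-N/2}{b_N},\tag{15}$$

where $M_N$ normalizes the row. Since $f'/f$ is bounded, the Riemann sums converge, and the triangle has limit $f$ on the scale $b_N$.

We will show that, uniformly in $0\le n\le N$,

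$$Q_{N,n}-1=-G_N(x_{N,n})+o\Big(\frac1N+\frac1{b_N^2}\Big),\qquad G_N=\frac{1-\alpha}N\,\frac{(xf)'}f+\frac1{8b_N^2}\,\frac{f''}f.\tag{16}$$

Write $x=x_{N,n}$, $b=b_N$ and $b'=b_{N+1}$. Formula (3) evaluates $f$ at the points $x+y_\pm$ with weights $w_\pm\in[0,1]$, where

$$y_\pm=\Big(\frac b{b'}-1\Big)x\pm\frac1{2b'},\qquad w_\pm=\frac12+\frac{1/2\pm bx}{N+1}.$$

Since $|x|\le N/(2b)$, we have $y_\pm=O(1/b)$. The function $f''/f$ is bounded and uniformly continuous, and $f'/f$ is bounded. Taylor's formula therefore gives, uniformly,

$$\frac{f(x+y_\pm)}{f(x)}=1+y_\pm\frac{f'}f+\frac{y_\pm^2}2\frac{f''}f+o(b^{-2}).$$

Direct calculation gives

$$\sum_\pm w_\pm=1+\frac1{N+1},\qquad\sum_\pm w_\pm y_\pm=\frac{(1-\alpha+o(1))x}N,\qquad\sum_\pm w_\pm y_\pm^2=\frac{1+o(1)+O(|x|b/N)}{4b^2}.$$

The product $(|x|b/N)f''(x)/f(x)$ tends to zero uniformly. Indeed, its first factor is at most $1/2$ and tends to zero on bounded sets, while its second factor vanishes at infinity. Thus

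$$\frac{\tilde p_N(n)}{p_N(n)}=c_N\big[1+G_N(x)+o(N^{-1}+b^{-2})\big],\qquad c_N=\frac{M_N}{M_{N+1}}\Big(1+\frac\alpha N\Big).$$

Average this identity with respect to $p_N$. The left side gives $1$. The bounded continuous functions $(xf)'/f$ and $f''/f$ have mean zero under $f$, so the average of $G_N$ is $o(N^{-1}+b^{-2})$. Hence $c_N=1+o(N^{-1}+b^{-2})$, and (16) follows.

In particular, if $\sigma>0$ and $b_N\sim\sqrt N/(2\sigma)$, then for every $s$

$$Nd_N^{(s)}\to\tfrac12\|A^*_{\sigma,0}f\|_{s,f}.\tag{17}$$

### B. Arbitrary laws

It remains to attain $\kappa=\kappa_s(\mu)<\infty$ when the minimum in (8) occurs at some $\sigma>0$. Translate $\mu$ so that $m=0$, write $A=A_{\sigma,0}$, and fix $b_N=\sqrt N/(2\sigma)$. If $\kappa=0$, then $\mu$ is Gaussian and the binomial triangle suffices. Suppose $\kappa>0$. We approximate $\mu$ by mutually comparable regular densities without increasing the norm.

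*1) A reference density.* Let $\varphi_v$ be the centered Gaussian density of variance $v$, and define

$$\rho(x)=\frac\kappa{4|x|}\int\exp\Big(-\kappa\Big|\ln\frac{|x|}{1+|y|}\Big|\Big)\mu(dy),\qquad\psi=\rho*\varphi_{\sigma^2}.\tag{18}$$

These are probability densities. The function $x\rho$ is absolutely continuous, vanishes at $0$, and satisfies $|(x\rho)'|\le\kappa\rho$. Since $x\varphi_{\sigma^2}=-\sigma^2\varphi_{\sigma^2}'$, we have $A^*\psi=(x\rho)'*\varphi_{\sigma^2}$. Therefore $|A^*\psi|\le\kappa\psi$.

The bound on $(x\rho)'$ also shows that $\rho(x)\ge c|x|^{-1-\kappa}$ for $|x|\ge1$. It shows further that $\rho(x-z)/\rho(x)$ is at most $2^{1+\kappa}$ for $|z|\le|x|/2$, and tends to $1$ for fixed $z$ as $|x|\to\infty$. In the convolutions defining $\psi$ and $\psi''$, the range $|z|>|x|/2$ contributes $O(e^{-cx^2})$. Dominated convergence gives $\psi/\rho\to1$ and $\psi''/\rho\to\int\varphi_{\sigma^2}''=0$. Together with $|A^*\psi|\le\kappa\psi$, this makes $\psi$ regular.

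*2) Smoothing.* Let $P_t$ be the Ornstein–Uhlenbeck kernel, which sends $y$ to the Gaussian law of mean $e^{-t}y$ and variance $\sigma^2(1-e^{-2t})$. Let $\omega_j$ be a smooth probability density supported in $[1/j,2/j]$, and put

$$f_j=\int\omega_j(t)\,P_t\mu\,dt.$$

Then $f_j$ is smooth and $f_j\Rightarrow\mu$. Since $P_t$ commutes with $A^*$, properties (P1) and (P2) give $\|A^*f_j\|_{s,f_j}\le\kappa$. We claim that

$$|f_j^{(\ell)}(x)|\le C_j|x|^{-\ell}\rho(x),\qquad|x|\ge1,\quad\ell=0,1,2.\tag{19}$$

Write $f_j(x)=\int H(x,y)\,\mu(dy)$, where

$$H(x,y)=\int\Phi(t,x-e^{-t}y)\,dt,\qquad\Phi(t,z)=\omega_j(t)\,\varphi_{\sigma^2(1-e^{-2t})}(z).$$

Each derivative of $\Phi$ is $O(e^{-cz^2})$, with constants depending on $j$. For $|y|<1$ this gives $\partial_x^\ell H=O(e^{-cx^2})$.

For $|y|\ge1$, substitute $z=x-e^{-t}y$ to get

$$H(x,y)=\int\Phi\Big(\ln\frac y{x-z},\,z\Big)\frac{dz}{|x-z|},$$

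the integrand being supported where $e^{-2}\le(x-z)/y\le1$. Each derivative in $x$ produces a factor $O(1/|y|)$. If $e^{-2}/2\le|x|/|y|\le2$, it follows that $\partial_x^\ell H=O(|x|^{-1-\ell})$. Otherwise $|z|\ge c\max(|x|,|y|)$ on the support, and $\partial_x^\ell H=O(e^{-c(x^2+y^2)})$.

In every case, for $|x|\ge1$,

$$|\partial_x^\ell H(x,y)|\le C_j|x|^{-1-\ell}\exp\Big(-\kappa\Big|\ln\frac{|x|}{1+|y|}\Big|\Big).$$

Integration over $y$ proves (19).

Now let $g_j=(1-1/j)f_j+\psi/j$. By (19), $g_j$ is regular, and $g_j/\psi$ is bounded above and below by positive constants depending on $j$. Moreover $g_j\Rightarrow\mu$, and $\|A^*g_j\|_{s,g_j}\le\kappa$ by (P2).

*3) Joining the triangles.* Let $p^{(j)}$ be the triangle (15) built from $g_j$. For integers $N_1<N_2<\cdots$ and $N_j\le N\le N_{j+1}$, put

$$p_N=(1-w_N)p_N^{(j)}+w_Np_N^{(j+1)},\qquad w_N=\frac{\ln(N/N_j)}{\ln(N_{j+1}/N_j)}.$$

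By (17) we can take $N_j$ so large that the following holds for all $N\ge N_j$. Both $p^{(j)}$ and $p^{(j+1)}$ have $Nd_N\le\kappa/2+1/j$, and their rescaled rows are within $1/j$ of $g_j$ and $g_{j+1}$, respectively, in the bounded Lipschitz metric. The joined triangle then has limit $\mu$.

For $N_j\le N<N_{j+1}$,

$$p_N-\tilde p_N=(1-w_{N+1})\big(p_N^{(j)}-\tilde p_N^{(j)}\big)+w_{N+1}\big(p_N^{(j+1)}-\tilde p_N^{(j+1)}\big)+(w_{N+1}-w_N)\big(p_N^{(j)}-p_N^{(j+1)}\big).$$

By (P2), the first two terms together have norm at most $(\kappa/2+1/j)/N$. By (16) and the comparability of $g_j$ and $g_{j+1}$, both $p_N^{(j)}$ and $p_N^{(j+1)}$ are at most $C_j'\tilde p_N$, with $C_j'$ independent of $N$ and $N_{j+1}$. The last term thus has norm at most $C_j'/[N\ln(N_{j+1}/N_j)]$. Choosing $\ln(N_{j+1}/N_j)\ge jC_j'$ gives $\limsup Nd_N\le\kappa/2$. All upper bounds in (11) are now proved.

## V. ARBITRARY TRIANGLES: THE LOWER BOUND

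Consider a triangle satisfying the hypotheses of Theorem 2. Write $Y_N=S_N/N$, $\theta_N=a_N/N$ and $h_N=b_N/N$, so that $Z_N=(Y_N-\theta_N)/h_N$. The sequences $\theta_N$ and $h_N$ may be irregular, and we begin by adjusting them.

### A. One step of the rule

Since $\mu'$ and $(x\mu)'$ are independent, there are $\chi_1,\chi_2\in C_c^\infty$ such that the map

$$(u,\lambda)\mapsto\Big(\int\chi_i(e^{-\lambda}x+u)\,d\mu\Big)_{i=1,2}$$

has an invertible Jacobian at the origin. The corresponding maps for the laws of $Z_N$ converge to it locally uniformly, together with their first derivatives. By the inverse function theorem, we can change $a_N$ by $o(b_N)$, and $b_N$ by a factor $1+o(1)$, so that for all large $N$

$$E\chi_i(Z_N)=\int\chi_i\,d\mu,\qquad i=1,2.\tag{20}$$

This affects neither the hypotheses nor the conclusions.

By (3), $\tilde p_N$ is the law of $S_{N+1}-B$, where $B$ is conditionally Bernoulli with mean $Y_{N+1}$. Rescaling this variable with $a_N$ and $b_N$ gives

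$$\tilde Z_N=W_N+\xi_N,\qquad W_N=e^{-\lambda_N}Z_{N+1}+u_N,\qquad\xi_N=\frac{Y_{N+1}-B}{b_N},\tag{21}$$

where $\lambda_N=\ln(h_N/h_{N+1})$ and $u_N=(\theta_{N+1}-\theta_N)/h_N$. Since $d_N\to0$ and $|\xi_N|\le1/b_N\to0$, both $\tilde Z_N$ and $W_N$ tend to $\mu$. Convergence of types gives $\lambda_N\to0$ and $u_N\to0$.

Fix $\chi\in C_c^\infty$; the error terms below may depend on it. The definition of the defect gives

$$|E\chi(Z_N)-E\chi(\tilde Z_N)|\le d_N\big(\|\chi\|_{s',\mu}+o(1)\big).$$

Expansion in $(u_N,\lambda_N)$ gives

$$E\chi(W_N)-E\chi(Z_{N+1})=\int(u_N\chi'-\lambda_Nx\chi')\,d\mu+o(|u_N|+|\lambda_N|).$$

Given $Y_{N+1}$, the variable $\xi_N$ has mean zero and variance $Y_{N+1}(1-Y_{N+1})/b_N^2$. It affects $\chi(\tilde Z_N)$ only when $W_N$ lies in a fixed bounded set. On that event $Y_{N+1}=\theta_N+O(h_N)$, and hence

$$Y_{N+1}(1-Y_{N+1})=[\theta_N(1-\theta_N)]_++O(h_N).$$

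Using $|\xi_N|^3\le\xi_N^2/b_N$ for the Taylor remainder, we obtain

$$E\chi(\tilde Z_N)-E\chi(W_N)=v_N\Big(\int\chi''d\mu+o(1)\Big)+O(e_N),\qquad v_N=\frac{[\theta_N(1-\theta_N)]_+}{2b_N^2},\quad e_N=\frac1{Nb_N}.$$

Combining the three estimates,

$$\begin{aligned}\Big|E\chi(Z_N)-E\chi(Z_{N+1})&-\int(v_N\chi''-\lambda_Nx\chi'+u_N\chi')\,d\mu\Big|\\&\le d_N\|\chi\|_{s',\mu}+o(d_N+v_N+|\lambda_N|+|u_N|)+O(e_N).\end{aligned}\tag{22}$$

For $\chi_1$ and $\chi_2$, the first difference in (22) vanishes by (20). The invertibility of the Jacobian then yields

$$|\lambda_N|+|u_N|\le C(d_N+v_N+e_N).\tag{23}$$

So the error in (22) is $o(d_N+v_N)+O(e_N)$ for every $\chi$.

### B. Summation over the rows

We may take $N_0$ large. Let $D,V,\Lambda,U,F$ be the sums of $d_i,v_i,\lambda_i,u_i,e_i$ over $N_0\le i<N$. Then $\Lambda=\ln(N/b_N)+O(1)\to\infty$. The expectations in (22) telescope, and

$$\Big|\int(V\chi''-\Lambda x\chi'+U\chi')\,d\mu\Big|\le D\|\chi\|_{s',\mu}+o(D+V)+O(1+F).\tag{24}$$

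Suppose that $D/\Lambda\to c<\infty$ along a subsequence. Replace each $N$ in it by an index in $[N_0,N]$ at which $h$ is smallest. This does not increase $D$ or decrease $\Lambda$. Along the new subsequence, $\limsup D/\Lambda\le c$ and $h_i\ge h_N$ for $N_0\le i\le N$. Since $b_i\to\infty$,

$$F\le\sum_{i\le1/h_N}\frac1{ib_i}+\sum_{i>1/h_N}\frac1{i^2h_N}=o(\Lambda)+O(1).$$

Because $\mu''$ and $\mu'$ are independent, we can choose $\chi$ with $\int\chi''d\mu=1$ and $\int\chi'd\mu=0$. Then (24) gives $V=O(\Lambda)$. A function with $\int\chi'd\mu=1$ next gives $U=O(\Lambda)$. Pass to a further subsequence on which $V/\Lambda\to\sigma^2\ge0$ and $U/\Lambda\to m$. Dividing (24) by $\Lambda$, we find

$$\Big|\int A_{\sigma,m}\chi\,d\mu\Big|\le c\,\|\chi\|_{s',\mu}\qquad\text{for all }\chi\in C_c^\infty.$$

Therefore $c\ge\kappa_s(\mu)$. If $\sum b_N^{-2}<\infty$, then $V$ is bounded, so $\sigma=0$ and $c\ge\kappa_s^0(\mu)$. This proves Theorem 2.

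For $b_N=N^{\alpha+o(1)}$ we have $\ln(N/b_N)\sim(1-\alpha)\ln N$. Hence (10) supplies the lower bounds in (11).

### C. The $\alpha<1/2$ case

Suppose that $0<\alpha<1/2$, that $\mu$ is not Gaussian, and that $d_N=O(1/N)$. Choose $\chi$ with $\int\chi''d\mu=1$ and $\int\chi'd\mu=\int x\chi'd\mu=0$. Summing (22) over a block $2^j\le i<2^{j+1}$ shows that $\sum v_i=O(1)$ on the block. By (23), the same holds for $\sum(|\lambda_i|+|u_i|)$.

Within the block, $h_i$ is therefore comparable to $h_{2^j}$, and $\theta_i$ changes by $O(h_{2^j})$. So $\theta_N$ converges to some $\theta$, which lies in $[0,1]$ by tightness of $Z_N$. If $0<\theta<1$, the block sums of $v_i$ would diverge, because $N/b_N^2\to\infty$. Hence $\theta$ is $0$ or $1$.

The sequence $2^{j/2}h_{2^j}$ tends to zero, so for infinitely many $j$ it is at least as large as all its later terms. For these $j$,

$$|\theta_{2^j}-\theta|\le C\sum_{i\ge j}h_{2^i}\le C'h_{2^j}.$$

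Since $0\le Y_N\le1$, it follows that $Z_{2^j}\ge-C'$ if $\theta=0$, and $Z_{2^j}\le C'$ if $\theta=1$. The support of $\mu$ is thus bounded on one side. This completes the proof of Theorem 3.

## VI. THE CASE OF $q$-GAUSSIANS

Let $f=p_q$ with $1<q<3$. Put $k=1/(q-1)>1/2$ and $t=[1+(q-1)x^2]^{-1}\in(0,1]$. Differentiating (2),

$$G^{(0)}=\frac{(xf)'}f=1-2k+2kt,\qquad G^{(1)}=\frac{f''}f=2t\,[2k+1-2(k+1)t].\tag{25}$$

So $p_q$ is regular. By symmetry and convexity we may take $m=0$ in (8). We must then minimize the norm of $G=G^{(0)}+\sigma^2G^{(1)}$.

The function $G^{(1)}$ vanishes as $t\to0$ and at $t_0=(2k+1)/(2k+2)$. The corresponding values of $G$ are $1-2k$ and $1/(k+1)$, whatever $\sigma$ is. Hence $\sup|G|\ge\max\{2k-1,\,1/(k+1)\}$. For $\sigma^2=k/(2k+1)=1/(q+1)$,

$$G=\frac1{k+1}-\frac{4k(k+1)}{2k+1}(t-t_0)^2.$$

This concave function equals $1/(2k+1)>0$ at $t=1$, so the bound is attained. For $\sigma=0$ we have $\sup|G|=\max\{2k-1,1\}$. Theorem 3 therefore gives

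$$C_\infty(p_q,\alpha)=\begin{cases}\infty,&0<\alpha<\frac12,\\[4pt] \dfrac12\max\Big\{\dfrac{3-q}{q-1},\dfrac{q-1}q\Big\},&\alpha=\frac12,\\[10pt] (1-\alpha)\max\Big\{\dfrac{3-q}{q-1},1\Big\},&\frac12<\alpha\le1.\end{cases}\tag{26}$$

This proves (1). At $\alpha=1/2$ the smallest value in the family is $(\sqrt{17}-3)/4$, reached at $q=(5+\sqrt{17})/4$.

The root-mean-square defect, $s=2$, is also explicit. Under $p_q$ the variable $t$ has the Beta$(k-\frac12,\frac12)$ law, whose moments give

$$\langle(G^{(0)})^2\rangle=\frac{2k-1}{k+1},\qquad\langle G^{(0)}G^{(1)}\rangle=-\frac{4k^2-1}{(k+1)(k+2)},\qquad\langle(G^{(1)})^2\rangle=\frac{(4k^2-1)(2k^2+3k+3)}{k(k+1)(k+2)(k+3)}.$$

The mean square of $G$ is least at $\sigma^2=k(k+3)/(2k^2+3k+3)$, and

$$\kappa_2(p_q)^2=\frac{6(3-q)(q-1)^2}{(2q-1)(3q^2-3q+2)},\qquad\kappa_2^0(p_q)^2=\frac{3-q}q.\tag{27}$$

The model of [3] samples $p_q$ on an interval of width $\delta(N+1)^\gamma$. For $0<\gamma<1$ it is the triangle (15) with $b_N=(N+2)/[\delta(N+1)^\gamma]$ and $\alpha=1-\gamma$. At the center of the row, (16) becomes

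$$Q_{N,\lfloor N/2\rfloor}-1=-\frac\gamma N+\frac{\delta^2}4N^{2\gamma-2}+o\big(N^{-1}+N^{2\gamma-2}\big).\tag{28}$$

This proves the $1/N$ decay reported there for $\gamma=1/2$ and $\delta=2$, and the slower decay reported for $\gamma>1/2$. For $\gamma<1/2$ the decay is eventually $-\gamma/N$.

By (16) and Theorem 3, that discretization has the least possible $\limsup Nd_N^{(s)}$ among all triangles with the same limit and exponent whenever $0<\gamma<1/2$. For $\gamma=1/2$ we have $\delta=2\sigma$ in (17), so it is optimal in the maximum norm when $\delta=2/\sqrt{q+1}$.

## VII. CONCLUSIONS

The sum of exchangeable binary variables can tend to a $q$-Gaussian with $1<q<3$ under a prescribed tolerance for the Leibnitz rule if and only if that tolerance is not summable. For widths $N^{\alpha+o(1)}$ with $1/2\le\alpha\le1$, the least coefficient of $1/N$ in the violation is given by (11) for every nondegenerate law.

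Two consequences show what scale invariance does select. First, suppose $d_N^{(1)}=o(1/N)$, $b_N\to\infty$ and $b_N\le N^{1-\epsilon}$ for some $\epsilon>0$. Then (10) forces $\kappa_1(\mu)=0$, so the limit is Gaussian. No independence is needed.

Second, suppose $\limsup Nd_N^{(\infty)}\le c<\infty$ with $1/2<\alpha<1$. Then $|((x-m)\mu)'|\le c\mu/(1-\alpha)$ for some $m$, so $\mu$ has a density $f$ away from $m$. On each side of $m$ that carries mass, Gronwall's inequality gives $f(x)\ge C|x|^{-1-c/(1-\alpha)}$ for large $|x|$, with $C>0$. At anomalous widths, a uniform violation of order $1/N$ thus forces a tail at least as heavy as a power law.

The necessity of asymptotic scale invariance for $q$-Gaussian limits, suggested in [3,7], fails if only weak convergence is required. Replace $S_N$ by $2\lfloor S_N/2\rfloor$ in any symmetric triangle with $b_N\to\infty$. The limit is unchanged, but now $p_N$ vanishes on odd integers while $\tilde p_N$ gives them probability tending to $1/2$.

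We have not determined the optimal defect for $\alpha<1/2$ when the limit is Gaussian or is supported on a half-line. The relation of these triangles to $q$-independence is also not addressed here.
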